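\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{char}

\title{Distal Metric Valued Fields and Structures without Distal Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in all characteristics, which metric valued fields are distal and which have the strong Erd\H{o}s-Hajnal property.
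Apart from finite and local fields, either property forces the residue characteristic to be zero, and it can then be read off from the residue field and value group.
This extends results of Anderson and Ben Yaacov on real closed and algebraically closed metric valued fields.

We also answer a question recorded by those authors: the strong Erd\H{o}s-Hajnal property does not imply the existence of a distal expansion.
In fact, we construct an $\omega$-stable structure with no distal expansion in which every definable relation is a pullback of a constructible set over $\C$.
\end{abstract}

\maketitle

\section{Introduction}
Distal theories were singled out by Simon \cite{simon} as the NIP theories with no stable part.
Their definable relations behave much like semialgebraic ones.
In particular, Chernikov and Starchenko \cite{CS18} showed that they have the strong Erd\H{o}s-Hajnal property (SEH), which then holds in every structure with a distal expansion.
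One would therefore like to know which of the familiar NIP structures are distal, and which can be expanded to be.
For henselian valued fields in discrete logic, Aschenbrenner, Chernikov, Gehret and Ziegler \cite{ACGZ} reduced both questions to the residue field and value group, and Okura \cite{okura} has since settled them for value groups.

Anderson \cite{anderson1,anderson2} developed distality in continuous logic, and Anderson and Ben Yaacov \cite{AB} supplied examples.
They proved that real closed metric valued fields are distal, and that algebraically closed ones of residue characteristic $0$ have SEH.
They also showed that infinite-dimensional Banach spaces have no distal expansions.
They noted that in discrete logic, it was unknown whether SEH, or any combinatorial test at all, detects the existence of a distal expansion.
In this paper, we extend their results on valued fields to a complete classification, and answer this question in the negative.

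Section \ref{sec_seh} collects what we need about SEH.
In Section \ref{sec_vf}, we prove (Theorem \ref{thm_main}) that if a metric valued field, with residue field $k$ and value group $\Gamma$, is neither finite nor a local field, then
\begin{itemize}
\item it is distal if and only if $\ch k=0$, $k$ is distal, and $\Gamma/\Gamma^n$ is finite for all $n\geq 1$;
\item it has SEH if and only if $\ch k=0$ and $k$ has SEH.
\end{itemize}
The first equivalence uses \cite{ACGZ}, together with the residue shift that Hils and Ludwig \cite{HL} found in metric ultrapowers.
For the second, we prove an Ax-Kochen-Ershov principle for SEH in discrete logic (Theorem \ref{thm_ake}).

In Section \ref{sec_non}, we first check that Banach spaces lack SEH, so they do not separate it from having a distal expansion.
We then build a discrete $\omega$-stable structure that does (Theorem \ref{thm_counter}).
Its definable relations are combinatorially no more complicated than those of the field $\C$.
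Thus no condition on relations that is inherited by pullbacks can characterize the structures with distal expansions.
The closest earlier result is that of Shelah and Simon \cite{SS}, who used finite graphs of large girth to build an $\omega$-stable theory with no NIP expansion by a linear order.
That conclusion alone does not exclude distal expansions: an infinite $\F_p$-vector space has no NIP linear ordering \cite{SS}, but does have a distal expansion (see \cite{okura}).

We take metric valued fields from \cite{mvf} and distal metric structures from \cite{anderson1}.
Standard facts about henselian valuations can be found in \cite{EP,vdD}.

\section{Strong Erd\H{o}s-Hajnal}\label{sec_seh}
It will be convenient to define SEH for arbitrary functions, identifying relations with their indicator functions.

\begin{defn}
A \emph{box} in $X_1\times\dots\times X_n$ is a product $A_1\times\dots\times A_n$ of nonempty finite multisets.
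A \emph{$\delta$-subbox} of it is a product of submultisets $B_i\subseteq A_i$ with $|B_i|\geq\delta|A_i|$.

A function $f:X_1\times\dots\times X_n\to[0,1]$ has \emph{SEH} when for each $\varepsilon>0$ there is $\delta>0$ such that every box has a $\delta$-subbox on which $f$ varies by at most $\varepsilon$.
A structure has SEH when all its definable predicates $\phi(x_1,\dots,x_n)$ do, for all $n$ and all finite tuples of variables $x_i$.
\end{defn}

For structures this agrees with \cite{AB}, as repeated elements can be told apart by dummy variables.
Treating parameters as one more factor of size $1$ shows that $\delta$ is uniform in parameters, so SEH depends only on the theory.
SEH is preserved by continuous combinations and uniform limits \cite[Section 2]{AB}.
It is also preserved by \emph{pullbacks}, that is, by composing with arbitrary maps $X_i'\to X_i$.
In particular, it passes to interpretable structures.

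A theory, discrete or continuous, is \emph{distal} when every indiscernible sequence $I+b+J$, with $I,J$ indexed by $\Q$, is indiscernible over any finite tuple $d$ over which $I+J$ is indiscernible.
In a countable language, it suffices to check this in one $\aleph_1$-saturated model.

\begin{fact}[{\cite{CS18}, \cite[Corollary 5.7]{anderson2}}]\label{fact_seh}
Distal structures, discrete or metric, have SEH.
For a binary relation definable in a discrete distal structure, the homogeneous subbox can be cut out by instances of two fixed formulas.
\end{fact}

We will use the following standard density form of SEH.

\begin{lem}\label{lem_density}
Suppose an $n$-ary relation $R$ has SEH with constant $\delta$, and let $\alpha>0$.
There is $\delta'=\delta'(n,\delta,\alpha)>0$ such that if $R$ holds on at least an $\alpha$-fraction of a box, then it holds on all of a $\delta'$-subbox.
\end{lem}
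\begin{proof}
A homogeneous $\delta$-subbox cuts a box into at most $2^n$ boxes, one of which is homogeneous and has at least a $\delta^n$-fraction of the tuples.
Repeat this on the inhomogeneous pieces for $t$ rounds, where $(1-\delta^n)^t\leq\alpha/2$.
There are then at most $2^{nt}$ pieces, and those contained in $R$ cover at least an $\alpha/2$-fraction of the box.
We can take $\delta'=\alpha2^{-nt-1}$.
\end{proof}

There are two familiar ways for SEH to fail.

\begin{lem}\label{lem_fail}
Let $f:X\times Y\to[0,1]$ and $r<s$. Each of the following implies that $f$ lacks SEH.
\begin{enumerate}
\item For every $m$, there are $a_1,\dots,a_m\in X$ and $b_S\in Y$ for $S\subseteq[m]$ such that $f(a_i,b_S)\leq r$ if $i\in S$, and $f(a_i,b_S)\geq s$ otherwise.
\item For arbitrarily large $q$, the points and nonvertical lines of $\F_q^2$ can be mapped to $X$ and $Y$ so that $f\leq r$ on incident pairs and $f\geq s$ on all others.
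\end{enumerate}
\end{lem}
\begin{proof}
Take $\varepsilon<s-r$.
In (1), a homogeneous subbox with $\delta m$ of the $a_i$ has at most $2^{m-\delta m+1}$ of the $b_S$.
In (2), a subbox of incident pairs has only one point or only one line.
Also, the number of points of a set $P$ on a random nonvertical line has mean $|P|/q$ and variance at most $|P|/q$.
If $|P|\geq\delta q^2$, then by Chebyshev's inequality at most a $1/(\delta q)$-fraction of the lines miss $P$.
\end{proof}

\section{Valued Fields}\label{sec_vf}
A \emph{metric valued field} is a field $K$ that is complete for a nonarchimedean absolute value, which may be trivial.
We write $\OO$, $k$ and $\Gamma=|K^\times|$ for its valuation ring, residue field and value group, and call $\Gamma$ \emph{dense} if it is dense in $\R_{>0}$.
As in \cite{mvf}, the associated metric structure is the projective line $K\PP$.
It has a constant $\infty$ and, for each $P\in\Z[\bar x]$, a predicate $\|P(\bar x)\|$ given at finite points by
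$$\|P(\bar a)\|=|P(\bar a)|\Big/\prod_i\max(1,|a_i|)^{\deg_{x_i}P},$$
and at $\infty$ by homogenization. The metric is $\|x-y\|$.

We need three results from discrete logic.

\begin{fact}[Ax-Kochen, Ershov, Pas; see \cite{vdD,pas}]\label{fact_ake}
Consider henselian valued fields of residue characteristic $0$.
Two of them are elementarily equivalent, or an extension is elementary, when this holds for the residue fields and value groups.
Each has an elementary extension with an angular component map $\ac$.
There, every formula in field variables $\bar x$ is a Boolean combination of residue field formulas in terms $\ac P(\bar x)$ and value group formulas in terms $v(P(\bar x))$, with $P\in\Z[\bar x]$.
\end{fact}

\begin{fact}[{\cite{RZ,weis}}]\label{fact_regular}
An ordered abelian group that is elementarily equivalent to an archimedean one eliminates quantifiers, after adding congruences and naming the least positive element if there is one.
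If it is densely ordered, then each nontrivial convex subgroup is an elementary substructure with divisible quotient.
\end{fact}

\begin{fact}[{\cite[Main Theorem and Theorem 3.13]{ACGZ}}]\label{fact_acgz}
A henselian valued field of residue characteristic $0$ is distal if and only if its residue field and value group are.
A subgroup $\Gamma\leq\R_{>0}$ is distal if and only if $\Gamma/\Gamma^n$ is finite for all $n\geq1$.
\end{fact}

\subsection{A Transfer Principle}
In this subsection only, $(K,v)$ is any valued field in discrete logic, and its value group $\Gamma$ is written additively.
Let $\Gamma_\Q$ be the divisible hull.
The next lemma is a valued analogue of Forster's isotropic position \cite{forster}.

\begin{lem}\label{lem_forster}
Let $A$ be a nonempty finite multiset of nonzero vectors in $K^d$.
There are $A'\subseteq A$ with $|A'|\geq|A|/d$, a function $\gamma:A'\to\Gamma_\Q$, and a random basis $E\subseteq A'$ of the span of $A'$ such that:
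\begin{enumerate}
\item each $a\in A'$ belongs to $E$ with probability at most $d/|A'|$;
\item for each $E$ of positive probability and each $a\in A'$, if $a=\sum_{b\in E}c_b(a)b$, then $v(c_b(a))\geq\gamma(a)-\gamma(b)$ for all $b\in E$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a subspace $W\neq0$ maximizing $|A\cap W|/\dim W$, and let $A'=A\cap W$ and $e=\dim W$.
Then $|A'|\geq|A|/d$, $A'$ spans $W$, and $|S|\leq\operatorname{rank}(S)|A'|/e$ for all $S\subseteq A'$.
These are Edmonds' inequalities \cite{edmonds} for the constant vector $e/|A'|$ to be a convex combination of indicator vectors of bases.
Thus there are distributions on bases under which each $a\in A'$ has probability $e/|A'|$.

Choose a vertex of this rational polytope minimizing the expectation of $v(\det E)$, computing determinants in a fixed basis of $W$.
Linear programming duality gives $\gamma:A'\to\Gamma_\Q$ such that $\sum_{b\in E}\gamma(b)\leq v(\det E)$ for every basis $E\subseteq A'$, with equality when $E$ has positive probability.
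Duality applies because, for a fixed rational polytope, it is a first-order statement about the costs.
It holds in $(\R,+,<)$, and so in every divisible ordered abelian group.
Finally, (2) follows from Cramer's rule: if $c_b(a)\neq0$, then replacing $b$ with $a$ gives a basis $E'$ with $c_b(a)=\pm\det E'/\det E$.
\end{proof}

This lets us separate variables in a polynomial, on a large subbox.

\begin{lem}\label{lem_separate}
Suppose $K$ has an angular component map and $k$ has SEH.
For each polynomial $P(x_1,\dots,x_n)$ over $K$, with $x_i$ tuples, there are $d$ and $\delta>0$ such that every box has a $\delta$-subbox $\prod_iB_i$ on which either $P=0$, or
$$v(P(\bar a))=\sum_ig_i(a_i),\qquad \ac P(\bar a)=Q(r_1(a_1),\dots,r_n(a_n))$$
for some maps $g_i:B_i\to\Gamma$ and $r_i:B_i\to k^d$, and some multilinear form $Q$ over $k$.
\end{lem}
\begin{proof}
Write $P=T(f_1(x_1),\dots,f_n(x_n))$, where $T$ is a multilinear form on $(K^d)^n$ and each $f_i$ is a list of monomials including $1$.
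Given a box $\prod_iA_i$, identify $A_i$ with its image under $f_i$, and shrink it as in Lemma \ref{lem_forster}, obtaining $\gamma_i$ and $E_i$.
Let $\tau$ be the minimum of $v(T(\bar a))-\sum_i\gamma_i(a_i)$ on the box.
If $\tau=\infty$, then $P$ vanishes on the box.
Otherwise, call $\bar a$ \emph{tight} if it attains this minimum.

For any bases $E_i$ of positive probability, expand
$$T(\bar a)=\sum_{\bar b\in\prod_i E_i}c_{b_1}(a_1)\cdots c_{b_n}(a_n)\,T(\bar b).$$
Every term has value at least $\tau+\sum_i\gamma_i(a_i)$.
Equality holds exactly when $\bar b$ is tight and $v(c_{b_i}(a_i))=\gamma_i(a_i)-\gamma_i(b_i)$ for all $i$.
Taking $\bar a$ tight, we see that $\prod_iE_i$ always contains a tight tuple.
If the $E_i$ are chosen independently, each tuple lies in $\prod_iE_i$ with probability at most $d^n/\prod_i|A_i|$.
Hence at least a $d^{-n}$-fraction of all tuples are tight.

Now fix the $E_i$.
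For $b\in E_i$, let the $b$-coordinate of $r_i(a)$ be $\ac c_b(a)$ if $v(c_b(a))=\gamma_i(a)-\gamma_i(b)$, and $0$ otherwise.
Let the $\bar b$-coefficient of $Q$ be $\ac T(\bar b)$ if $\bar b$ is tight, and $0$ otherwise.
By the expansion, $\bar a$ is tight if and only if $Q(r_1(a_1),\dots,r_n(a_n))\neq0$, and this element is then $\ac T(\bar a)$.
Lemma \ref{lem_density}, applied in $k$, gives a large subbox of tight tuples.
On it $v(T(\bar a))=\tau+\sum_i\gamma_i(a_i)$.
Fix $\bar a^0$ in the subbox and let $g_i(a)=\gamma_i(a)-\gamma_i(a^0_i)$, which is a difference of two values of $T$ and so lies in $\Gamma$.
Adding the constant $v(T(\bar a^0))$ to $g_1$ finishes the proof.
\end{proof}

\begin{thm}\label{thm_ake}
A henselian valued field of residue characteristic $0$ has SEH if and only if its residue field does.
\end{thm}
\begin{proof}
The residue field is interpretable, which gives one direction.
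For the other, we first note that $\Gamma$ has SEH.
In general, this holds because every ordered abelian group has a distal expansion \cite{okura}.
We will only use the theorem for archimedean $\Gamma$, where there is a direct argument.

By Fact \ref{fact_regular}, it suffices to treat the relations $\sum_{i=1}^n x_i\geq0$ and $\sum_{i=1}^n x_i\in m\Gamma$.
For the first, keep the upper half of every factor if the medians have nonnegative sum, and the lower half otherwise.
For the second, work in the finite subgroup of $\Gamma/m\Gamma$ generated by the entries of the box.
If at least half of the tuples sum to $0$, then each factor takes a single value on half of its elements.
If not, then by averaging, some homomorphism $\chi$ to $\Z/m\Z$ is nonzero on the sums of a quarter of the tuples.
Splitting each factor by the value of $\chi$ then gives an $(m^{-n}/4)$-subbox where the sum is never $0$.

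Now pass to an elementary extension as in Fact \ref{fact_ake}.
A given formula involves finitely many polynomials, and we apply Lemma \ref{lem_separate} to each in turn.
On the resulting subbox, the formula is a Boolean combination of pullbacks of relations from finitely many definable families in $k$ and in $\Gamma$.
These have SEH uniformly.
\end{proof}

\subsection{Comparing Metric and Discrete Types}
We return to a metric valued field $K$.
Let $K^c$ be the discrete structure consisting of the field $K$ with the relations $|x|\leq r|y|$ for $r\in\Gamma$.
This is the usual valued field, with constants naming the value group.
We treat $\infty$ as an imaginary constant of $K^c$.

\begin{lem}\label{lem_types}
Every formula of $K\PP$ is a uniform limit of functions with finite image that are $\emptyset$-definable in $K^c$.
If $K\PP$ is $\aleph_1$-saturated, then two finite tuples have the same type in $K\PP$ if and only if they have the same type in $K^c$.
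\end{lem}
\begin{proof}
An atomic formula takes values in $\Gamma\cup\{0\}$, and its comparisons with elements of $\Gamma$ are definable in $K^c$.
This proves the first claim for atomic formulas, and it is preserved by connectives, $\sup$ and $\inf$.
In particular, the discrete type of a tuple determines its metric type.

Conversely, the metric type of $\bar a$ records which entries are $\infty$, and the values $|P(\bar a)|$ of integer polynomials in the others.
It therefore determines the quantifier-free type in $K^c$.
By saturation, the finite partial maps preserving metric types form a back-and-forth system, so they are elementary in $K^c$.
\end{proof}

Let $K^*$ be the discrete ultrapower of $K$ by a nonprincipal ultrafilter on $\N$.
Any countable, finitely satisfiable family of internal conditions is realized in $K^*$.
Let $F$ be the ring of elements of finite absolute value, modulo the infinitesimals.
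Taking standard parts makes $F$ a metric valued field, and $F\PP$ is the metric ultrapower of $K\PP$, so it is $\aleph_1$-saturated.
The value group of $F$ is $\R_{>0}$ if $\Gamma$ is dense, and $\Gamma$ otherwise.

Write $\ell$ for the residue field of $F$.
It is also the residue field of the coarsening $w$ of the valuation of $K^*$ by the convex subgroup $\Delta\leq\Gamma^*$ of values with standard part $1$.
If $\Gamma$ is not dense, then $\Delta$ is trivial and $\ell=k^*$.
If $\Gamma$ is dense, then $\Delta$ is nontrivial, and $\ell$ has a henselian valuation with residue field $k^*$ and value group $\Delta$.
This is the residue shift of \cite{HL}, where part (1) of the next lemma also appears.

\begin{lem}\label{lem_residue}
Suppose $\ch k=0$, and regard $\ell$ as a pure field.
\begin{enumerate}
\item If $\Gamma$ is dense then $\ell\equiv K$, and otherwise $\ell\equiv k$.
\item $K\PP$ is distal if and only if $\ell$ is.
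\item If $K\PP$ has SEH, then so does $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a tuple $\bar a$ from $K^*$ \emph{flat} if it generates a field on which $w$ is trivial.
This is a countable conjunction of internal conditions: for all $P\in\Z[\bar x]$ and $j\geq1$, either $P(\bar a)=0$ or $1-1/j\leq|P(\bar a)|\leq1+1/j$.
As $w$ is henselian of residue characteristic $0$, every flat tuple lies in a subfield $L$ that the residue map $\res$ of $w$ sends isomorphically onto $\ell$.
If $\Gamma$ is dense, then $L$ is henselian with residue field $k^*$ and value group $\Delta\preceq\Gamma^*$, so $L\preceq K^*$ by Facts \ref{fact_ake} and \ref{fact_regular}.
This gives (1).

For each ring formula $\theta$, there is a valued field formula $\theta^\dagger$ such that for all flat $\bar a$,
\begin{equation}\label{eq_dagger}
K^*\vDash\theta^\dagger(\bar a)\iff\ell\vDash\theta(\res\bar a).
\end{equation}
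Namely, take $\theta$ itself if $\Gamma$ is dense, and $\theta$ evaluated in the residue field otherwise.

(2) Suppose $\ell$ is distal.
The value group of $F$ is trivial, infinite cyclic or $\R_{>0}$, so $F^c$ is distal by Fact \ref{fact_acgz}.
By Lemma \ref{lem_types}, indiscernibility means the same thing in $F^c$ and $F\PP$, so $F\PP$ is distal.

Suppose $\ell$ is not distal.
The type of a witness $I,b,J,d$ is countable and finitely satisfiable in $\ell$.
By \eqref{eq_dagger} and the saturation of $K^*$, it is realized by the residues of a flat tuple.
Consider the image of this tuple in $F$.
Any integer polynomial in its entries is zero or a unit.
By Fact \ref{fact_ake}, two finite subtuples thus have the same type in $F^c$ exactly when their residues have the same type in $\ell$.
By Lemma \ref{lem_types}, we have a witness that $F\PP$ is not distal.

(3) Fix a ring formula $\theta(\bar x)$, and a uniformly dense sequence of metric formulas $\phi_i(\bar x)$.
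We evaluate these on flat tuples through their images in $F$.
We claim there is $j$ such that flat tuples $\bar a,\bar b$ with $|\phi_i(\bar a)-\phi_i(\bar b)|\leq1/j$ for all $i\leq j$ always agree on $\theta^\dagger$.
Otherwise, the saturation of $K^*$ gives flat tuples that disagree on $\theta^\dagger$, and whose images have the same type in $F\PP$.
By Lemma \ref{lem_types}, their residues have the same type in $\ell$, contradicting \eqref{eq_dagger}.

Now lift a box in $\ell$ to a subfield $L$ as above.
SEH for $\phi_1,\dots,\phi_j$ provides a large subbox on which $\theta$ is constant.
\end{proof}

When $\Gamma$ is dense, it remains to pass from the pure field $K$ to $k$ and $\Gamma$.
The following dichotomy is essentially contained in \cite[Section 2]{HL}, and we include a short proof.

\begin{lem}\label{lem_dichotomy}
Suppose $\ch k=0$ and $\Gamma$ is dense.
Either $\OO$ is $\emptyset$-definable in the pure field $K$, or $\Gamma$ is divisible and $K\equiv k$.
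\end{lem}
\begin{proof}
If $\OO$ is not $\emptyset$-definable, then by Beth's theorem some field $K'$ has distinct valuation rings $\OO_1,\OO_2$ with $(K',\OO_i)\equiv(K,\OO)$.
Let $\OO_3=\OO_1\OO_2$, with residue field $k_3$, and assume without loss of generality that $\OO_3\neq\OO_1$.
The valuation induced by $\OO_1$ on $k_3$ is henselian, and its value group is a nontrivial convex subgroup of that of $\OO_1$.
By Facts \ref{fact_ake} and \ref{fact_regular}, $k_3\equiv K$ and the value group of $\OO_3$ is divisible.

If $\OO_3=\OO_2$, this says that $k\equiv K$ and $\Gamma$ is divisible.
If not, then $\OO_1$ and $\OO_2$ induce independent nontrivial henselian valuations on $k_3$.
By F.\,K.~Schmidt's theorem \cite[Section 4.4]{EP}, $k_3$ is algebraically closed.
Then so is $K$, and the conclusion again holds.
\end{proof}

\subsection{Positive Residue Characteristic}
The space $K\PP$ is compact exactly when $k$ is finite and $\Gamma$ is not dense, that is, when $K$ is finite or a local field.
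Beyond this case, positive residue characteristic is always an obstruction, even if $k$ is finite.
We adapt the argument of Chernikov and Starchenko \cite{CS18} for discrete fields.
The Artin-Schreier part goes back to \cite{KSW}, and its form for a single formula to \cite{boiss}.

\begin{prop}\label{prop_charp}
If $\ch k=p>0$ and $K\PP$ is not compact, then $K\PP$ lacks SEH.
\end{prop}
\begin{proof}
We work in $F$.
Its residue field $\ell$ is infinite, as it contains $k$, and has a nontrivial valuation if $\Gamma$ is dense.
Let $\wp(x)=x^p-x$.

First suppose that $\wp(\ell)=\ell$.
Then $\wp$ is also surjective on the algebraic closure of $\F_p$ in $\ell$, which is therefore infinite.
So $\ell$ contains arbitrarily large finite fields $\F_q$.
Lift $\F_q$ to the roots of $X^q-X$ in $F$.
These form a field if $\ch F=p$, and lie in an unramified extension of $\Q_p$ otherwise.
On these lifts, $\|y-ax-b\|$ is at most $|p|<1$ if $y=ax+b$ holds in $\F_q$, and is $1$ if not.
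Lemma \ref{lem_fail}(2) applies.

Now suppose that $\wp(\ell)\neq\ell$, and let $\phi(y,z)=\inf_x\|x^p-x-yz\|$.
Let $|y|,|z|\leq1$.
Any $x$ outside the valuation ring contributes $1$ to the infimum.
By Hensel's lemma, $\phi(y,z)$ is thus $0$ if the residue of $yz$ is in $\wp(\ell)$, and $1$ otherwise.
By Lemma \ref{lem_fail}(1), it suffices to find for each $m$ elements $y_1,\dots,y_m\in\ell$ such that, as $z$ ranges over $\ell$, the conditions $y_iz\in\wp(\ell)$ take all combinations of truth values.

For a finite additive subgroup $V\leq\ell$, let $P_V(X)=\prod_{a\in V}(X-a)$, a separable additive polynomial.
Fix $V$ of dimension $m$ over $\F_p$, and let $G$ be the absolute Galois group of $\ell$.
To $z\in\ell$ we attach the continuous homomorphism $h_z:G\to V$ given by $h_z(s)=s\xi-\xi$, where $P_V(\xi)=z$.
By additive Hilbert 90, every continuous homomorphism $G\to V$ arises this way.

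Let $e_1,\dots,e_m$ be a basis of $V$, let $W_i$ be the span of the $e_j$ with $j\neq i$, and let $c_i=P_{W_i}(e_i)$.
Then $P_{W_i}/c_i$ restricts to the $i$th coordinate function on $V$, and $\wp(P_{W_i}/c_i)=c_i^{-p}P_V$.
Hence $c_i^{-p}z\in\wp(\ell)$ if and only if the $i$th coordinate of $h_z$ vanishes.
As $\wp(\ell)\neq\ell$, there is a nonzero continuous homomorphism $G\to\F_p$, so we may take $y_i=c_i^{-p}$.
\end{proof}

We can now give the classification.

\begin{thm}\label{thm_main}
Let $K$ be a metric valued field with residue field $k$ and value group $\Gamma$.
If $K$ is finite or a local field, then $K\PP$ is distal and has SEH. Otherwise:
\begin{enumerate}
\item $K\PP$ is distal if and only if $\ch k=0$, the field $k$ is distal, and $\Gamma/\Gamma^n$ is finite for all $n\geq1$;
\item $K\PP$ has SEH if and only if $\ch k=0$ and the field $k$ has SEH.
\end{enumerate}
\end{thm}
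\begin{proof}
In a compact structure, indiscernible sequences are constant, so it is distal and has SEH.
In the remaining cases, Proposition \ref{prop_charp} and Fact \ref{fact_seh} let us assume that $\ch k=0$.

(1) By Lemma \ref{lem_residue}, we must decide when $\ell$ is distal.
If $\Gamma$ is not dense, then $\ell\equiv k$ and the condition on $\Gamma$ is automatic.
If $\Gamma$ is dense, then $\ell\equiv K$, and we apply Lemma \ref{lem_dichotomy}.
If $\OO$ is definable, the pure field $K$ is distal exactly when the valued field is, and Fact \ref{fact_acgz} gives the result.
Otherwise $\ell\equiv k$, and the condition on $\Gamma$ holds by divisibility.

(2) If $k$ has SEH, then so does $K^c$ by Theorem \ref{thm_ake}, and so does $K\PP$ by the first part of Lemma \ref{lem_types}.
Conversely, if $K\PP$ has SEH, then so does $\ell$.
By Lemmas \ref{lem_residue} and \ref{lem_dichotomy}, $\ell$ interprets a field elementarily equivalent to $k$.
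\end{proof}

When $k$ is real closed and $\Gamma$ is divisible, this recovers the distality theorem of \cite{AB}.
New distal examples include the Hahn fields $\R((t^\Gamma))$ and $\Q_p((t^\Gamma))$ for every $\Gamma\leq\R_{>0}$ of finite rank.
If instead $\Gamma/\Gamma^2$ is infinite, these fields have SEH but are not distal.
An algebraically closed metric valued field has SEH exactly when its residue characteristic is $0$.
In particular, $\C_p$ has no distal expansion, and neither does any perfectoid field.

\section{Nonexamples}\label{sec_non}
In \cite{AB}, following an observation of Hanson, infinite-dimensional Banach spaces are shown to have no distal expansions by finding indiscernible sets.
These examples are also ruled out by SEH.

\begin{prop}
The unit ball of an infinite-dimensional Banach space lacks SEH.
\end{prop}
\begin{proof}
We use Dvoretzky's theorem and concentration of measure on the discrete cube, as in \cite{MS}.
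For each $N$, there is a linear map $T$ from Euclidean $\R^N$ with $|x|/2\leq\|Tx\|\leq|x|$.
Let $A$ be the image of $\{\pm N^{-1/2}\}^N$.
Two subsets of the cube of density $\delta$ contain points at Hamming distance $O_\delta(\sqrt N)$, and thus at Euclidean distance $O_\delta(N^{-1/4})$.
Given a $\delta$-subbox $B_1\times B_2$ of $A\times A$, apply this to $B_1,B_2$ and to $B_1,-B_2$.
As $N\to\infty$, we see that on the subbox, $\|x-y\|$ takes both a value $o(1)$ and a value at least $1-o(1)$.
\end{proof}

For the rest of the paper we work in discrete logic.
A theory has a distal expansion when some model has one, possibly with extra sorts.
We will construct an example that passes every combinatorial test that the complex field does, in the following sense.

\begin{defn}
A relation on $X_1\times\dots\times X_s$ is \emph{algebraic} if it is the pullback of a constructible subset of $\C^{N_1}\times\dots\times\C^{N_s}$ along arbitrary maps $X_i\to\C^{N_i}$.
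\end{defn}

Algebraic relations are closed under Boolean combinations and pullbacks.
They include all unary relations, all finite relations, and equality on a countable set.
They have SEH, since the real field is distal.

The example will be a covering map of graphs with finite fibers.
A distal expansion has to split each fiber by a definable set.
We will arrange that the splittings of nearby fibers, transported along edges, always violate NIP.
The idea of obtaining the independence property by transport along the edges of a graph of large girth comes from \cite{SS}.

\subsection{Bundles}
All graphs are simple.

\begin{defn}
An \emph{$n$-bundle} is a finite graph $G$ with a permutation $\sigma_{gh}\in S_n$ for each ordered pair of adjacent vertices, such that $\sigma_{hg}=\sigma_{gh}^{-1}$.
Its \emph{total graph} has vertex set $G\times[n]$, with $(h,i)$ adjacent to $(g,\sigma_{gh}(i))$.
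The projection $\pi$ from the total graph to $G$ is a covering map.
\end{defn}

Fix $q\geq3$ and $0<\lambda<1$ such that there are arbitrarily large $q$-regular graphs whose normalized adjacency operator has norm at most $\lambda$ on functions of mean zero \cite{LPS}.
Our $n$-bundles will have degrees at most $D=q^n$.
For an orthogonal representation $\rho$ of $S_n$ on $V$, define an operator on $L^2(G,V)$, with counting measure, by
$$(A_\rho f)(g)=\frac1D\sum_{h\sim g}\rho(\sigma_{gh})f(h).$$
It is self-adjoint, has norm at most $1$, and respects the decomposition of $\rho$ into irreducibles.
For $\gamma>0$, let $\alpha(G,\gamma)$ be the maximum of $\|A_\rho\|$ over irreducible $\rho$ of dimension at least $e^{\gamma n}$, or $0$ if there are none.
Making this small is a form of relative expansion, in the spirit of \cite{AT}.
Recall that the irreducible representations of $S_n$ are defined over $\R$, and that their number, the number of partitions of $n$, is at most $e^{3\sqrt n}$.

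Our first bundle describes $n$ distant points walking independently on an expander.

\begin{lem}\label{lem_config}
For all $n\geq2$ and $j\geq1$, there are an $n$-bundle $G$, a $q$-regular graph $Y$, and a graph homomorphism $w$ from the total graph of $G$ to $Y$, such that:
\begin{enumerate}
\item all degrees in $G$ lie between $D/3$ and $D$;
\item $w$ sends distinct points of any one fiber to points at distance greater than $2j$;
\item $\alpha(G,\gamma)\leq\lambda^{\gamma n/\log n}$ for all $\gamma>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ be one of the expanders above, with normalized adjacency operator $A_Y$.
Make $Y^n$ a $D$-regular graph, with two tuples adjacent when they are adjacent in every coordinate.
Let $Z\subseteq Y^n$ consist of the tuples whose entries are at pairwise distance greater than $2j$.
If $Y$ is large enough, then $|Z|\geq0.9|Y^n|$, so $Z$ has average degree at least $0.8D$.

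The group $S_n$ acts freely on $Z$.
As the entries of a tuple in $Z$ are more than $2$ apart, $Z\to Z/S_n$ is a covering map of simple graphs.
Repeatedly deleting vertices of degree less than $D/3$ from $Z/S_n$ leaves a nonempty induced subgraph $G$ satisfying (1).
Choose a representative $\hat g\in Z$ for each $g\in G$.
Let $\sigma_{gh}$ be the unique permutation such that $\hat g_{\sigma_{gh}(i)}$ is adjacent to $\hat h_i$ for all $i$, and let $w(g,i)=\hat g_i$.
This gives (2).

For (3), let $\rho$ be irreducible.
Elements of $L^2(G,V)$ correspond to equivariant functions $Y^n\to V$ that are supported over $G$, and $A_\rho$ is a compression of $A_Y^{\otimes n}$.
The coordinates of an equivariant function lie in the $\rho$-isotypic part of $L^2(Y^n)$, so it suffices to bound $A_Y^{\otimes n}$ there.

Decompose $L^2(Y^n)=\bigoplus_tU_t$, where $U_t$ is spanned by the products of mean-zero functions of $t$ distinct coordinates.
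Each $U_t$ is invariant under $S_n$ and $A_Y^{\otimes n}$, and the latter has norm at most $\lambda^t$ on it.
Moreover, $U_t$ is spanned by vectors fixed by subgroups of index at most $n^t$.
If $\rho$ occurs in $U_t$, it thus has a nonzero vector with orbit of size at most $n^t$, so $\dim\rho\leq n^t$.
If $\dim\rho\geq e^{\gamma n}$, this forces $t\geq\gamma n/\log n$.
\end{proof}

To make the base graph tame, we pass to covers.
Given an $n$-bundle $G$ with edge set $E$, let $G'$ have vertex set $G\times\F_2^E$, with $(g,z)$ adjacent to $(h,z+1_{\{gh\}})$ whenever $gh\in E$.
Give this edge the permutation $\sigma_{gh}$.
The components of $G'$ are mod $2$ homology covers, and part (2) below is the observation behind their use in \cite{AGS}.
The proof of (3) is a quasirandomness argument in the style of \cite{gowers}.

\begin{lem}\label{lem_cover}
The graph $G'$ is a cover of $G$, with the following properties.
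\begin{enumerate}
\item The girth of $G'$ is at least twice that of $G$.
\item If $r$ is less than the girth of $G$, then $(g,z)$ and $(g',z')$ are at distance at most $r$ exactly when they are in the same component and $z,z'$ differ in at most $r$ coordinates.
\item $\alpha(G',\gamma)^2\leq\alpha(G,\gamma/4)+e^{3\sqrt n-\gamma n/2}$ for all $\gamma>0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A cycle in $G'$ projects to a closed nonbacktracking walk that uses each edge an even number of times.
The edges used contain a cycle of $G$.

(2) Each step changes one coordinate of $z$, which gives one direction.
Conversely, if the two vertices are in the same component, then the edge set $z+z'$ has boundary $g+g'$ modulo $2$.
If it has at most $r$ edges, then it is a forest, and so it is empty or a path from $g$ to $g'$.
This path lifts to a path from $(g,z)$ to $(g',z')$.

(3) Let $\rho$ be irreducible with $\dim\rho\geq e^{\gamma n}$.
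The Fourier transform in $z$ splits the operator of $G'$ into operators $A^\pm_\rho$ on $L^2(G,V)$, each obtained from $A_\rho$ by attaching signs to the edges.
Let $f\in L^2(G,V)$ have norm $1$, and write $f(g)=a_gu_g$ with $a_g\geq0$ and $\|u_g\|=1$.
Then $\tilde f(g)=a_g\,u_g\otimes u_g$ also has norm $1$.
Summing over ordered pairs, we have $D^{-1}\sum_{g\sim h}a_ga_h\leq1$, so by Cauchy-Schwarz,
$$\langle A_\rho^\pm f,f\rangle^2\leq\frac1D\sum_{g\sim h}a_ga_h\langle\rho(\sigma_{gh})u_h,u_g\rangle^2=\langle A_{\rho\otimes\rho}\tilde f,\tilde f\rangle.$$

For irreducible $\tau$, let $\Pi_\tau$ be the isotypic projection and $\chi_\tau$ the character.
If $u\in V$ is a unit vector, then by Schur orthogonality,
$$\|\Pi_\tau(u\otimes u)\|^2=\frac{\dim\tau}{n!}\sum_{s\in S_n}\chi_\tau(s)\langle\rho(s)u,u\rangle^2\leq\frac{(\dim\tau)^2}{\dim\rho}.$$
Hence the components of $\tilde f$ with $\dim\tau<e^{\gamma n/4}$ have total squared norm at most $e^{3\sqrt n-\gamma n/2}$.
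On the other components, $A_{\rho\otimes\rho}$ has norm at most $\alpha(G,\gamma/4)$.
As $A_\rho^\pm$ is self-adjoint, this bounds its norm as claimed.
\end{proof}

\subsection{The Structure}
For $j\geq1$, take the bundle of Lemma \ref{lem_config} and apply the operation $G\mapsto G'$ to it $j$ times.
By Lemma \ref{lem_config}(3) and Lemma \ref{lem_cover}(3), for fixed $j$ and $\gamma$, the resulting $\alpha$ tends to $0$ faster than any power of $n$.
We can thus choose $n=n_j>j$ so that the resulting bundle $G_j$ satisfies
\begin{equation}\label{eq_alpha}
\alpha(G_j,1/j)\leq n_j^{-j}.
\end{equation}
Its degrees are still between $D/3$ and $D$, and it is obtained by one covering step from a graph of girth at least $3\cdot2^{j-1}>j$.
Its total graph $H_j$ inherits a homomorphism $w:H_j\to Y_j$ satisfying Lemma \ref{lem_config}(2).

Let $M$ be the two-sorted structure consisting of the graphs $G=\bigsqcup_jG_j$ and $H=\bigsqcup_jH_j$, together with the projection $\pi:H\to G$.
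The maps $w$ are not part of the structure.
We write $d_G$ and $d_H$ for the graph distances.

\begin{lem}\label{lem_qe}
$M$ is $\omega$-stable.
Every formula with parameters in $M$ is equivalent to a Boolean combination of formulas $x=c$ with $c\in M$, $d_H(x,y)\leq r$, and $d_G(x,y)\leq r$, where in the last case $\pi$ may be applied to the variables.
\end{lem}
\begin{proof}
Each $G_j$ and $H_j$ is finite, and the girths, minimum degrees and fiber sizes tend to infinity.
So in a countable elementary extension, the new part of the base is a union of countable trees of infinite degree, and over each such tree $T$, the cover is $T\times\N$.

Suppose two finite tuples in this extension satisfy the same listed formulas.
Their entries in $M$ agree.
The correspondence between the base points of their other entries preserves distances, including infinite ones.
It therefore extends to the subtrees they span, and then to an automorphism of the forest.
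Two points over one tree are in the same sheet exactly when their distance is finite.
By permuting sheets, we can lift to an automorphism that fixes $M$ and sends one tuple to the other.
The second claim follows by compactness.

A countable model containing $M$ meets each new tree of a larger model in a subtree, possibly empty.
The type of an element over this model is thus determined by the nearest points of the model to the element and to its projection, if these exist, and the distances to them.
There are only countably many possibilities.
\end{proof}

\begin{lem}\label{lem_algebraic}
Every relation definable in $M$ is algebraic.
\end{lem}
\begin{proof}
By Lemma \ref{lem_qe}, it suffices to consider $d_G\leq r$ and $d_H\leq r$.
As finite relations are algebraic, we may restrict to $j\geq r$.

By Lemma \ref{lem_cover}(2), $d_G\leq r$ is the conjunction of lying in the same component, which is a pullback of equality, with $z,z'$ differing in at most $r$ coordinates.
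The latter is algebraic by an argument of G\"o\"os, Harms, Imbach and Sokolov \cite{GHIS}, which we recall.
Choose a vector $u_e\in\C^{r+1}$ for each coordinate $e$, with all entries algebraically independent.
Viewing $z$ as a $0$-$1$ vector, send it to the matrix $m(z)=\sum_ez_eu_eu_e^T$.
If $z,z'$ differ in at most $r$ coordinates, then $m(z)-m(z')$ is singular.
Otherwise, its determinant is a nonzero polynomial in the entries of the $u_e$, as we see by specializing $r+1$ of the relevant vectors to the standard basis and the rest to $0$.
The condition is thus $\det(m(z)-m(z'))=0$.

Next, for $x,y\in H_j$, we claim that
$$d_H(x,y)\leq r\iff d_G(\pi x,\pi y)\leq r\ \text{ and }\ d_{Y_j}(wx,wy)\leq r.$$
The forward direction holds because $\pi$ and $w$ are homomorphisms.
For the converse, lift a shortest path from $\pi x$ to $\pi y$ to a path from $x$ to some $y'$ in the fiber of $y$.
Then $d_{Y_j}(wy,wy')\leq2r\leq2j$, so $y'=y$.

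Finally, in the $q$-regular graph $\bigsqcup_jY_j$, balls of radius $r$ have bounded size.
Label the vertices with distinct complex numbers.
Two vertices are within distance $r$ when the label of one appears in the list of labels in the ball around the other, which is an algebraic condition.
\end{proof}

\begin{thm}\label{thm_counter}
The structure $M$ is $\omega$-stable and all of its definable relations are algebraic, so it has SEH.
However, its theory has no distal expansion.
\end{thm}
\begin{proof}
Only the last claim remains.
Suppose $N$ is a distal expansion of a model of $\mathrm{Th}(M)$.
For each $j$, $N$ contains a copy of $\pi:H_j\to G_j$ with no additional neighbors or points in its fibers, as this is expressed by a sentence.
We take $j$ large, and write $n=n_j$.

Apply Fact \ref{fact_seh} to equality, on the square of a large finite set.
The two sides of a homogeneous subbox are then disjoint.
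This gives a formula $\theta(y;b)$ and $\delta>0$, both independent of $j$, such that for each $g\in G_j$, some instance of $\theta$ cuts out a subset $C_g\subseteq[n]$ of the fiber over $g$ with
$$\delta n\leq|C_g|\leq(1-\delta)n.$$
For $h\sim g$, the set $\sigma_{gh}(C_h)$ is cut out of the fiber over $g$ by an instance of the formula
$$\psi(x;h,b)=\exists y\,\big(x\sim y\wedge\pi(y)=h\wedge\theta(y;b)\big).$$
Distal structures are NIP.
By the Sauer-Shelah lemma, there is $d$ independent of $j$ such that $\psi$ cuts out at most $n^d$ subsets of any fiber.
So for each $g$, there is a set $B_g$ that equals $\sigma_{gh}(C_h)$ for at least $n^{-d}D/3$ of the neighbors $h$ of $g$.

Let $\rho$ be the permutation representation of $S_n$ with orthonormal basis $(e_C:C\subseteq[n])$.
Define $f(g)=e_{C_g}$ and $f'(g)=e_{B_g}$.
Both have squared norm $|G_j|$, and by the choice of $B_g$,
\begin{equation}\label{eq_lower}
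\langle A_\rho f,f'\rangle\geq\tfrac13n^{-d}|G_j|.
\end{equation}

On the other hand, the orbit of $C_g$ has size $\binom n{|C_g|}\geq2^{\delta n}$.
In a transitive permutation representation, the $\tau$-isotypic part has dimension at most $(\dim\tau)^2$, and all basis vectors project to it with the same norm.
Thus $\|\Pi_\tau e_{C_g}\|^2\leq(\dim\tau)^22^{-\delta n}$.
Split $f$ into its components with $\dim\tau\geq e^{n/j}$ and the rest.
Using \eqref{eq_alpha} on the first part and this estimate on the second, we get
$$\langle A_\rho f,f'\rangle\leq\left(n^{-j}+\big(e^{3\sqrt n+2n/j}\,2^{-\delta n}\big)^{1/2}\right)|G_j|.$$
Since $n>j$, this contradicts \eqref{eq_lower} once $j$ is large.
\end{proof}

The theorem rules out more than SEH as a criterion.

\begin{cor}
There are two $\omega$-stable structures, exactly one of which has a distal expansion, such that every relation definable in either is a pullback of a relation definable in the other.
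\end{cor}
\begin{proof}
Take the field $\C$, which has a distal expansion obtained by naming $\R$, and the disjoint union of $\C$ with $M$.
Definable relations in the union are Boolean combinations of those in the two parts, so they are algebraic.
A distal expansion of the union would also be one of $M$.
\end{proof}

In Walsberg's terminology \cite{walsberg}, having a distal expansion is thus not preserved by local trace equivalence.

Our example is not one-based, as its base graph yields a free pseudoplane.
Chernikov and Starchenko \cite{CS26} show that binary relations definable in one-based theories have SEH, and we leave open whether such theories always have distal expansions.
We also leave open whether $M$ has a distal expansion by real-valued predicates, and exactly which metric valued fields of residue characteristic $0$ have distal expansions.

\end{document}
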